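\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Ex}{Example}[section]
\newtheorem{Rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\qa}{\alpha}
\newcommand{\qb}{\beta}
\newcommand{\qd}{\delta}
\newcommand{\qs}{\sigma}
\newcommand{\qth}{\theta}
\newcommand{\qe}{\varepsilon}
\newcommand{\ql}{\lambda}
\newcommand{\qp}{\partial}
\newcommand{\tp}{\tilde\partial}
\newcommand{\cA}{\mathcal A}
\newcommand{\hA}{\hat{\mathcal A}}
\newcommand{\hF}{\hat{\mathcal F}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\tP}{\tilde{\mathcal P}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\R}{\mathbb R}
\newcommand{\diff}[2]{\frac{\partial #1}{\partial #2}}
\newcommand{\vard}[2]{\frac{\delta #1}{\delta #2}}

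\begin{document}

\title[General Reciprocal Transformations and Hamiltonian Structures]
{Hamiltonian Structures of Dispersive Systems under General Reciprocal Transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an evolutionary system with a hydrodynamic limit, we prove that a linear reciprocal transformation induces an isomorphism between the Schouten algebras of invariant local multivectors. Hence it preserves the Hamiltonian property, with no second structure, semisimplicity or integrability required. This answers a question of Liu, Wang and Zhang. We then prove that the reciprocal transformation defined by two arbitrary conservation laws preserves Hamiltonian structures, in general nonlocal, together with their compatibility and central invariants. We give necessary and sufficient conditions for the image of a local structure to be weakly nonlocal, and for it to be local.
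\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

A reciprocal transformation takes conservation laws of an evolutionary PDE as the differentials of new independent variables. Such changes of variables link well-known integrable hierarchies, for instance the extended Toda and nonlinear Schr\"odinger hierarchies \cite{CDZ}, so they enter any attempt at classification.

We work with systems
\begin{equation}\label{sys}
\diff{u^\qa}{t}=X^\qa=A^\qa_\qb(u)u^\qb_x+\qe\left(B^\qa_\qb(u)u^\qb_{xx}+\cdots\right)+\cdots,\quad \qa=1,\dots,n,
\end{equation}
whose right-hand sides are formal series of differential polynomials. The parameter $\qe$ only counts derivatives and is mostly omitted. Write $(x^1,x^2)=(x,t)$ and $(y^1,y^2)=(y,s)$, sum over repeated indices, and let $\bar f$ be the part of $f$ that contains no derivatives. A \emph{reciprocal transformation} is given by two conservation laws
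\begin{equation}\label{rec}
dy^a=J^a_1\,dx+J^a_2\,dt,\quad \qp_tJ^a_1=\qp_xJ^a_2,\quad a=1,2,
\end{equation}
where the $J^a_i$ are series of the same kind. We require that $\bar J$ be invertible, and that with $K=J^{-1}$ the matrix
\[
N=\bar K_1^1\,\mathrm{Id}+\bar K_1^2A
\]
be invertible as well. The new derivatives are $\qp_y=K_1^i\qp_i$ and $\qp_s=K_2^i\qp_i$, and \eqref{sys} becomes
\begin{equation}\label{newsys}
\diff{u^\qa}{s}=\tilde X^\qa=\tilde A^\qa_\qb(u)u^\qb_y+O(\qe).
\end{equation}
The transformation is \emph{linear} if $J$ is constant. The main example is the exchange $y=t$, $s=x$.

The basic question is what happens to the Hamiltonian structures of \eqref{sys}. For systems of hydrodynamic type much is known. Linear transformations preserve local Hamiltonian and bihamiltonian structures \cite{Pav95,Tsa,XZ}. Ferapontov and Pavlov \cite{FP} found the nonlocal operators produced by general transformations. Ferapontov \cite{Fer} related transformations that preserve locality to Lie sphere geometry, and locality criteria for diagonalizable systems were given in \cite{Ab,AG}. For homogeneous operators of higher order see \cite{FPV,GGV}.

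For dispersive systems, transformations with $s=t$ are also well understood. Liu and Zhang \cite{LZ} showed that they act on Jacobi structures; see also \cite{Pav01}. Lorenzoni, Shadrin and Vitolo \cite{LSV} classified localizable pencils under this action. Recently Lorenzoni, Opanasenko and Vitolo \cite{LOV} proved that the substitutions $dy=B\,dx$ respect the Schouten bracket of weakly nonlocal bivectors.

Less is known when $t$ is changed too. Liu, Wang and Zhang \cite{LWZ} proved that the exchange of $x$ and $t$ preserves a bihamiltonian structure with semisimple hydrodynamic limit, and also its central invariants. Related later work concerns Legendre transformations of Frobenius manifolds \cite{LQZ,Yang} and generalised Hamiltonian structures \cite{LW}. The proof in \cite{LWZ} rests on vanishing theorems for variational bihamiltonian cohomology, so it needs both the second structure and semisimplicity. That paper ends with two open problems: the case of a single Hamiltonian structure, and the case of general reciprocal transformations.

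Here we solve both problems. As an illustration take the generalized KdV equation
\begin{equation}\label{gkdv}
u_t=f(u)u_x+\qe^2u_{xxx},\quad f\neq0,
\end{equation}
which has the Hamiltonian operator $\qp_x$ and is not integrable for general $f$. After the exchange $y=t$, $s=x$ it is Hamiltonian to all orders in $\qe$, with the operator
\begin{equation}\label{gkdvP}
\tP=\frac1f\circ\left(\qp_y-2\qe^2\,\qp_y\circ\left(f^{-3}\qp_y+\qp_y\circ f^{-3}\right)\circ\qp_y\right)\circ\frac1f+O(\qe^4).
\end{equation}

Our first result concerns linear transformations. Let $\hF_X$ be the graded Lie algebra of local multivectors that are invariant under the flow \eqref{sys}.

\begin{Th}\label{A}
A linear reciprocal transformation induces an isomorphism of graded Lie algebras $\Phi\colon\hF_X\to\hF_{\tilde X}$. In particular:
\begin{enumerate}
\item Any family of compatible local Hamiltonian structures of \eqref{sys} goes to such a family for \eqref{newsys}. The flow generated by $P$ and a conserved functional $H$ goes to the flow generated by $\Phi(P)$ and $\Phi(H)$.
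\item If \eqref{sys} has a local Hamiltonian structure $P$ with nondegenerate hydrodynamic limit, then, locally in $u$, the system \eqref{newsys} is Hamiltonian with respect to $\Phi(P)$.
\end{enumerate}
\end{Th}

General transformations produce nonlocal operators. In Sect.\,\ref{prep} we define Hamiltonian structures of \eqref{sys} whose operators $\cP=g\,\qp_x+\cdots$ have no term of degree zero and may contain iterated integrals. They include the local operators and the \emph{weakly nonlocal} ones \cite{MN},
\begin{equation}\label{wnl}
\cP^{\qa\qb}=\mathcal L^{\qa\qb}+C^{kl}\,W_k^\qa\,\qp_x^{-1}\,W_l^\qb .
\end{equation}
Here $\mathcal L$ is local and skew-adjoint, $C$ is a constant symmetric matrix, and the \emph{tails} $W_k$ are symmetries of \eqref{sys}. In the next two theorems we exclude the trivial systems $u_t=\mathrm{const}\cdot u_x$, and we put
\[
I^a=\int J_1^a\,dx,\qquad W^a=\cP\,\vard{I^a}{u},\qquad a=1,2.
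\]

\begin{Th}\label{B}
Any reciprocal transformation \eqref{rec} takes each Hamiltonian structure $P$ of \eqref{sys} to a Hamiltonian structure $\tilde P$ of \eqref{newsys}, with the following properties:
\begin{enumerate}
\item The map $P\mapsto\tilde P$ is linear and invertible, and it preserves compatibility.
\item The leading coefficient of $\tP$ is $\tilde g=N^{-1}gN^{-T}$. A semisimple pair goes to a semisimple pair with the same canonical coordinates and central invariants.
\item If $P$ is weakly nonlocal, and $I^1,I^2$ are conserved by its tails and by $W^1,W^2$, then $\tilde P$ is weakly nonlocal.
\end{enumerate}
\end{Th}

For a local $P$ we determine exactly how nonlocal $\tilde P$ is. Call a conservation law $h=h_1dx+h_2dt$ \emph{canonical} if the Hamiltonian flow of $\int h_1dx$ is $\mu^1u_x+\mu^2u_t$ with constant $\mu^i$. For two canonical laws put
\begin{equation}\label{form}
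\langle h,h'\rangle=g^{\qa\qb}\diff{\bar h_1}{u^\qa}\diff{\bar h'_1}{u^\qb}-\mu^i\bar h'_i-\mu'^{\,i}\bar h_i .
\end{equation}
We shall see that this expression is a constant.

\begin{Th}\label{C}
Let $P$ in Theorem \ref{B} be local.
\begin{enumerate}
\item $\tilde P$ is weakly nonlocal if and only if $\{I^1,I^2\}_P=0$. In this case
\begin{equation}\label{shape}
\tP=\tilde{\mathcal L}+\tilde W^1\qp_y^{-1}u_y+u_y\qp_y^{-1}\tilde W^1+\tilde W^2\qp_y^{-1}u_s+u_s\qp_y^{-1}\tilde W^2,
\end{equation}
where $\tilde{\mathcal L}$ is local and $\tilde W^1,\tilde W^2$ are commuting symmetries of \eqref{newsys} obtained from $W^1,W^2$.
\item $\tilde P$ is local if and only if $dy$ and $ds$ are canonical and
$\langle dy,dy\rangle=\langle dy,ds\rangle=\langle ds,ds\rangle=0$.
\item If $\{I^1,I^2\}_P=0$ and $\det g\neq0$, then, locally in $u$, we have $\tilde X=\tP\,\qd\tilde H/\qd u$ for a local functional $\tilde H$ and suitable constants of integration.
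\end{enumerate}
\end{Th}

Theorem \ref{A} and Theorem \ref{B}(2) contain the main theorem of \cite{LWZ}. For $s=t$, Theorem \ref{B} overlaps with \cite{LZ,LOV,LSV}. Theorem \ref{C} extends results of \cite{Ab,AG,Fer,FP} to all orders in $\qe$.

From \cite{LWZ} we take the idea of changing the odd variables. There the new variables are constructed order by order, whereas we read them off from the flux of the Liouville form. The view of invariant multivectors as conservation laws of a cotangent system with a canonical symplectic structure is due to Kersten, Krasil'shchik, Verbovetsky and Vitolo \cite{KKVV,KV}. They treat equations of finite order, for which exchanging $x$ and $t$ in general changes the number of unknowns. For nonconstant $J$ the main new ingredient is the correction term in formula \eqref{tlam} below.

Sect.\,\ref{prep} sets up the formalism, and Sect.\,\ref{pro} contains the proofs. Sect.\,\ref{ex} gives an application to Lie sphere transformations and some examples. Sect.\,\ref{conc} discusses the scope of the results.

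\section{Hamiltonian structures and the Liouville form}\label{prep}

\subsection{Local multivectors}
We use the $\qth$-formalism with the conventions of \cite{LWZ}. Let $U\subset\R^n$ be open and connected, and let
\[
\hA=C^\infty(U)[[u^{\qa,q+1},\qth_\qa^q\mid q\geq0]]
\]
with odd $\qth^q_\qa$. The variables $u^{\qa,q}$ and $\qth_\qa^q$ have differential degree $q$, and all algebras are completed with respect to this degree. The super degree counts odd variables. It is written as an upper index, and the differential degree as a lower one. Put $\cA=\hA^0$ and $\fm=\cA_{\geq1}$. The kernel of $\qp_x$ on $\hA$ is $\R$.

Local multivectors are the elements of $\hF=\hA/(\qp_x\hA+\R)$. Each $P\in\hF^p$ defines a derivation $D_P$ that commutes with $\qp_x$, and the Schouten bracket is expressed through it:
\begin{equation}\label{DP}
D_Pu^\qa=\vard{P}{\qth_\qa},\quad D_P\qth_\qa=(-1)^p\vard{P}{u^\qa},\quad
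\Big[P,\int f\,dx\Big]=\int D_Pf\,dx .
\end{equation}
We identify \eqref{sys} with $X=\int X^\qa\qth_\qa\,dx$ and extend $\qp_t$ to $\hA$ as $D_X$, so that
\begin{equation}\label{cot}
\qp_t\qth_\qb=-\sum_{q\geq0}(-\qp_x)^q\Big(\diff{X^\qa}{u^{\qb,q}}\qth_\qa\Big).
\end{equation}
A pair $(f_1,f_2)$ is \emph{closed} if $\qp_tf_1=\qp_xf_2$, and \emph{exact} if $f_i=\qp_if$. Thus $P=\int\rho_1dx$ belongs to $\hF_X=\{P\mid[X,P]=0\}$ if and only if $\rho_1$ is part of a closed pair $(\rho_1,\rho_2)$. Since $\ker\qp_x=\R$, the space $\hF_X$ is the space of closed pairs modulo exact and constant ones.

The following known result will be used only to produce Hamiltonians.

\begin{Th}[\cite{DMS,DZ,Get}]\label{darboux}
Let $P\in\hF^2_{\geq1}$ satisfy $[P,P]=0$ and $\det g\neq0$. Near any point of $U$, a Miura-type transformation $u\mapsto v$ reduces its operator to $\eta^{\qa\qb}\qp_x$ with constant $\eta$, and every $X\in\hF^1_{\geq1}$ with $[X,P]=0$ equals $-[P,H_X]$ for some $H_X\in\hF^0$.
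\end{Th}

In this situation the Casimirs $\int v^\qa dx$, the momentum $M=\frac12\int\eta_{\qa\qb}v^\qa v^\qb dx$ and $H_X$ are conserved. Their flows are $0$, $u_x$ and $u_t$ respectively.

\subsection{Nonlocal odd variables and differential forms}
As in \cite{KKV,LZ,LV}, we encode $\qp_x^{-1}$ by additional odd variables. An \emph{extension} for \eqref{sys} is an algebra $\cB=\hA[r_1,\dots,r_m]$, with odd generators of super degree $1$ and differential degree $0$, to which $\qp_x,\qp_t$ are extended as commuting derivations such that
\begin{itemize}
\item[(E1)] $\qp_xr_k$ and $\qp_tr_k$ lie in $\hA[r_1,\dots,r_{k-1}]^1_{\geq1}$;
\item[(E2)] the kernel of $\qp_x$ on $\cB$ is $\R$.
\end{itemize}
Elements of $\hA$ are called local. We often use the following consequence of (E1):
\begin{itemize}
\item[($*$)] if $r_k$ is the last generator occurring in $f$, with coefficient $f'$, then the coefficient of $r_k$ in $\qp_xf$ is $\qp_xf'$.
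\end{itemize}

\begin{Lem}\label{ext}
\begin{enumerate}
\item Condition \textup{(E1)} alone implies that $\qp_x$ is injective on $\cB_{\geq1}$.
\item A closed pair $(f_1,f_2)$ of positive super degree with $f_1\in\qp_x\cB$ is exact.
\item A closed pair in $\cB^1_{\geq1}$ is exact in $\cB$ or in an extension with one more generator.
\item If an element of $\cB^p$, $p\geq2$, is a total $x$-derivative after further generators are adjoined, then it is one in $\cB$.
\end{enumerate}
\end{Lem}
\begin{proof}
Part (1) follows from ($*$) by induction on $m$. If $f_1=\qp_xf$, then $f_2-\qp_tf\in\ker\qp_x$, which gives (2). If the pair in (3) is not exact, adjoin $r$ with $\qp_ir=f_i$. Suppose $\qp_x(f+rf')=0$ with $f,f'\in\cB$. Then $f'$ is constant and $f'f_1=-\qp_xf$. So $f'=0$ by (2), and (E2) holds. In (4), the coefficient of the last new generator in a primitive is constant by ($*$) and has positive super degree, so it vanishes.
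\end{proof}

Differential forms over $\cB$ are generated by the odd elements $\qd u^{\qa,q}$ and the even elements $\qd\qth^q_\qa$, $\qd r_k$, and $\qd$ is an odd derivation. For a derivation $D$, the contraction $\iota_D$ is the derivation of opposite parity with $\iota_Df=0$ and $\iota_D\qd f=Df$. An even derivation $v$ acts on forms by the Lie derivative $\qd\iota_v+\iota_v\qd$, which we again denote by $v$. Write $\iota_i$ for the contraction with $\qp_i$. For $v=v^i\qp_i$ with $v^i\in\cA$ we have
\begin{equation}\label{lie}
v\chi=v^i\qp_i\chi+\qd v^i\,\iota_i\chi .
\end{equation}

\begin{Lem}\label{uniq}
Suppose that $\qd u^\qa F_\qa+\qd\qth_\qa G^\qa=\qp_x\chi$, where the $1$-form $\chi$ either contains no $\qd r_k$ or has super degree at least $2$. Then $\chi=0$, and so $F_\qa=G^\qa=0$.
\end{Lem}
\begin{proof}
In the second case, the coefficient of the last $\qd r_k$ in $\chi$ is killed by $\qp_x$ and has positive super degree, so it is zero. We are therefore in the first case. The coefficients $f_q$ of $\qd u^{\qa,q}$ in $\chi$ satisfy $f_q=-\qp_xf_{q+1}$ for $q\geq0$. Since $\qp_x$ raises the degree, each $f_q$ lies in $\cB_{\geq d}$ for all $d$, and hence vanishes. The same holds for $\qd\qth^q_\qa$.
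\end{proof}

Note that the first case uses only the fact that $\qp_x$ raises the degree.

The Liouville form and its flux are
\begin{equation}\label{lam}
\ql_1=\qd u^\qa\,\qth_\qa,\qquad
\ql_2=\sum_{q\geq1}\sum_{l=0}^{q-1}\qd u^{\qb,q-1-l}\,(-\qp_x)^l\Big(\diff{X^\qa}{u^{\qb,q}}\qth_\qa\Big).
\end{equation}
The sum for $\qp_x\ql_2$ telescopes, and \eqref{cot} gives $\qp_t\ql_1=\qp_x\ql_2$. Hence the $2$-forms $\omega_i=-\qd\ql_i$ form a closed pair too, and $\omega_1=\qd u^\qa\qd\qth_\qa$.

A \emph{symmetry} is an element $W\in\fm^n$ whose evolutionary derivation of $\cA$, also denoted by $W$, commutes with $\qp_t$.

\begin{Lem}\label{rW}
\begin{enumerate}
\item Let $W\in\fm^n$. Some extension contains an element $r_W$ of super degree $1$ with $\qp_xr_W=W^\qa\qth_\qa$ if and only if $W$ is a symmetry. In that case $\qp_ir_W=\iota_W\ql_i$.
\item Let $W_1,\dots,W_m$ be a basis of a space $V$ of symmetries. Then $\cB_V=\hA[r_{W_1},\dots,r_{W_m}]$ is an extension. In any extension containing the $r_{W_k}$, they can be taken as the first generators.
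\end{enumerate}
\end{Lem}
\begin{proof}
For a symmetry $W$ the pair $\iota_W\ql_i$ is closed, and Lemma \ref{ext}(3) applies. Conversely, $\qp_tr_W$ lies in $\cB^1_{\geq1}$ and has a local $x$-derivative. By ($*$) the coefficient of its last generator would be a constant in $\fm$. So $\qp_tr_W$ is local, and $[X,\int W^\qa\qth_\qa dx]=0$.

Suppose that $W^\qa\qth_\qa=\qp_x(f+f^kr_{W_k})$ with local $f,f^k$. Then the $f^k$ are constant and $W=f^kW_k$. Hence each $r_{W_k}$ lies outside the algebra generated by $\hA$ and the preceding ones, and $\cB_V$ is an extension. In a given extension, the last generator occurring in $r_{W_k}$ has a nonzero constant coefficient by ($*$). Replace this generator by $r_{W_k}$ and move it to the $k$-th place, for $k=1,\dots,m$ in turn. This preserves (E1).
\end{proof}

\subsection{Nonlocal Hamiltonian structures}
A \emph{bivector} over $\cB$ is a class $P=\int\rho_1dx\in\cB^2/\qp_x\cB^2$ for which there is an identity
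\begin{equation}\label{var}
\qd u^\qa\vard{P}{u^\qa}+\qd\qth_\qa\vard{P}{\qth_\qa}=\qd\rho_1+\qp_x\chi,
\qquad \vard{P}{u^\qa}\in\cB^2,\quad\vard{P}{\qth_\qa}\in\cB^1_{\geq1}.
\end{equation}
By Lemma \ref{uniq} this identity determines the variational derivatives. The operator of $P$ is defined by $\qd P/\qd\qth_\qa=\cP^{\qa\qb}\qth_\qb$, where the $r_k$ are read as iterated integrals. Contracting \eqref{var} with the derivation that counts super degree gives $P=\frac12\int\qth_\qa\cP^{\qa\qb}\qth_\qb\,dx$, so $\cP$ determines $P$.

The first two formulae of \eqref{DP} define a derivation $D_P\colon\hA\to\cB$ commuting with $\qp_x$. As in \cite{LV} we put
\[
[P,P]=2\int\vard{P}{\qth_\qa}\vard{P}{u^\qa}\,dx=\int\iota_{D_P}^2\omega_1\,dx\ \in\ \cB^3/\qp_x\cB^3 .
\]
We call $P$ \emph{invariant} if $\rho_1$ is part of a closed pair. A \emph{Hamiltonian structure of \eqref{sys}} is an invariant bivector with $[P,P]=0$. Two of them, over the same extension, are \emph{compatible} if their sum is again one. By Lemma \ref{ext}(4) these conditions are unchanged when $\cB$ is enlarged, and we enlarge it freely.

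\begin{Lem}\label{weak}
The bivectors over $\cB_V$ are exactly those with an operator \eqref{wnl}, where $W_k\in V$ and $\mathcal L$ has no term of degree zero.
\end{Lem}
\begin{proof}
Write $r_k=r_{W_k}$. For constant symmetric $C$ we have
\[
\qd\big(\tfrac12C^{kl}(\qp_xr_k)r_l\big)\equiv C^{kl}\,\qd(W_k^\qa\qth_\qa)\,r_l \pmod{\qp_x}.
\]
So this density defines a bivector, whose operator is the nonlocal part of \eqref{wnl}.

Conversely, integration by parts brings any density to the form
\[
\rho_1=\tfrac12\qth_\qa\mathcal L^{\qa\qb}\qth_\qb+Y^{k\qa}\qth_\qa r_k+\tfrac12G^{kl}r_kr_l,\quad G^{kl}=-G^{lk}\in\cA .
\]
The coefficient of $\qd r_k$ in \eqref{var} shows that $-Y^{k\qa}\qth_\qa+G^{kl}r_l\in\qp_x\cB_V$. Hence $G^{kl}\in\qp_x\cA$, and a further integration by parts makes $G=0$. Then $Y^k\in V$, as in the proof of Lemma \ref{rW}. So the middle term is $\frac12C^{kl}(\qp_xr_k)r_l$ with constant $C$, and the skew part of $C$ contributes a total derivative.
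\end{proof}

The next lemma is a form of Noether's theorem.

\begin{Lem}\label{noether}
Let $P$ be an invariant local multivector or an invariant bivector over $\cB$, with closed pair $(\rho_1,\rho_2)$. Then $D=D_P$ commutes with $\qp_t$, and there is a $1$-form $\chi$ such that
\begin{equation}\label{noe}
\iota_D\omega_i=\qd\rho_i+\qp_i\chi,\quad i=1,2.
\end{equation}
\end{Lem}
\begin{proof}
By \eqref{DP}, the case $i=1$ is the definition of the variational derivatives. Apply $\qp_t$ to it and use $\qp_t\omega_1=\qp_x\omega_2$. This gives
\[
\iota_{[\qp_t,D]}\,\omega_1=\qp_x\left(\qd\rho_2+\qp_t\chi-\iota_D\omega_2\right).
\]
By Lemma \ref{uniq} the form in parentheses vanishes, and $[\qp_t,D]$ kills $u^\qa$ and $\qth_\qa$. As $[\qp_t,D]$ commutes with $\qp_x$, it is zero.
\end{proof}

\section{Proofs of the main results}\label{pro}

We first explain the method on equation \eqref{gkdv}, with $y=t$ and $s=x$. Here $\qth_t=f\qth_x+\qe^2\qth_{xxx}$ and
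\[
\ql_2=\qd u\,f\qth+\qe^2\left(\qd u_{xx}\,\qth-\qd u_x\,\qth_x+\qd u\,\qth_{xx}\right).
\]
Exchanging $x$ and $t$ exchanges densities and fluxes. So the new odd variable $\qs$ should satisfy $\ql_2\equiv\qd u\,\qs$ modulo total $y$-derivatives. Using $\qd u_x=\qp_y(\qd u/f)+O(\qe^2)$ and integrating by parts, we get
\begin{equation}\label{gkdvs}
\qs=f\qth+\frac{3\qe^2}{f}\,\qp_y\Big(\frac{\qth_y}{f}\Big)+O(\qe^4).
\end{equation}
In the same way, the density $\frac12\qth\qth_x$ of the Hamiltonian structure should be replaced by its flux $\frac12\qth\qth_t-\qe^2\qth_x\qth_{xx}$. In terms of $\psi=\qs/f$ this gives
\[
\tilde P=\int\Big(\frac12\psi\psi_y+\frac{2\qe^2}{f^3}\psi_y\psi_{yy}\Big)dy+O(\qe^4),
\]
whose operator is \eqref{gkdvP}. For $f=u$ and $\qe^2\mapsto\qe^2/12$, formula \eqref{gkdvs} is the substitution found for the KdV equation in \cite[Sect.\,3]{LWZ}.

Now let \eqref{rec} be arbitrary, and write $\tp_a=K_a^i\qp_i$ and $\tilde\iota_a=K^i_a\iota_i$. By \eqref{rec} the expression $\tp_aK_b^i=-K_a^jK_b^l(\qp_jJ_l^c)K_c^i$ is symmetric in $a,b$. Hence $\qp_y$ and $\qp_s$ commute, and $f_i\mapsto\tilde f_a=K_a^if_i$ identifies the closed pairs of functions for the two systems. It also identifies the exact pairs.

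\subsection{Proof for linear transformations}
The first lemma holds for any $J$.

\begin{Lem}\label{coord}
The elements $\qp_y^qu^\qa$ are coordinates on $\cA$. If $\qs_\qa\in\hA^1$ and $\qs\equiv N^T\qth$ modulo $\hA_{\geq1}$, then the $\qp_y^qu^\qa$ and $\qp_y^q\qs_\qa$ are coordinates on $\hA$. These changes of coordinates preserve the filtration by differential degree.
\end{Lem}
\begin{proof}
By induction on $q\geq1$, the lowest component of $\qp_y^qu$ has degree $q$ and equals $N^q\qp_x^qu$ plus a polynomial in lower derivatives. By \eqref{cot}, the lowest component of $\qp_y^q\qs$ is $(N^T)^{q+1}\qth^q$ plus terms linear in the $\qth^l$ with $l<q$. So the substitution is triangular and invertible on the associated graded algebra. By completeness it is invertible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $J$ be constant and put $\tilde\ql_a=K_a^i\ql_i$, so that $\qp_s\tilde\ql_1=\qp_y\tilde\ql_2$. Expand $\tilde\ql_1=\sum_q\qd(\qp_y^qu^\qa)\,f_{\qa,q}$ and integrate by parts:
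\begin{equation}\label{sigma}
\tilde\ql_1=\qd u^\qa\,\qs_\qa+\qp_y\nu,\qquad \qs_\qa=\sum_{q\geq0}(-\qp_y)^qf_{\qa,q}.
\end{equation}
The degree zero part of $\ql_2$ is $\qd u^\qb A^\qa_\qb\qth_\qa$. Hence $\qs\equiv N^T\qth$, and Lemma \ref{coord} applies.

Put $\hat\ql_a=\tilde\ql_a-\tp_a\nu$. Let $\ql'_2$ be the form \eqref{lam} written for $\tilde X$, $\qs$ and $\qp_y$. The identity $\qp_s(\qd u^\qa\qs_\qa)=\qp_y\hat\ql_2$ reads
\begin{equation}\label{newcot}
\qd u^\qb\Big(\qp_s\qs_\qb+\sum_{q\geq0}(-\qp_y)^q\Big(\diff{\tilde X^\qa}{(\qp_y^qu^\qb)}\qs_\qa\Big)\Big)=\qp_y(\hat\ql_2-\ql'_2).
\end{equation}
By Lemma \ref{uniq}, $\hat\ql_2=\ql_2'$ and $\qp_s$ acts on $\qs$ by the formula \eqref{cot} for \eqref{newsys}. So in the new coordinates $(\hA,\qp_y,\qp_s)$ is the algebra attached to \eqref{newsys}. The description of $\hF_X$ by closed pairs now gives a linear bijection
\[
\Phi\colon\hF_X\to\hF_{\tilde X},\qquad \int\rho_1\,dx\mapsto\int\tilde\rho_1\,dy,\quad \tilde\rho_1=K_1^i\rho_i .
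\]

Let $P\in\hF_X$ and $D=D_P$. By Lemma \ref{noether}, $D$ commutes with $\qp_y$. From \eqref{noe} and \eqref{sigma} we get
\[
\iota_D(\qd u^\qa\qd\qs_\qa)=\iota_D\left(K_1^i\omega_i+\qp_y\qd\nu\right)=\qd\tilde\rho_1+\qp_y(\chi+\iota_D\qd\nu).
\]
By Lemma \ref{uniq}, $D$ is the derivation \eqref{DP} of $\Phi(P)$ in the new coordinates. If $Q\in\hF_X$ has the closed pair $(\rho'_i)$, then $[P,Q]$ has the closed pair $(D\rho'_i)$. Therefore
\[
\Phi[P,Q]=\int K_1^iD\rho'_i\,dy=\int D\tilde\rho'_1\,dy=[\Phi(P),\Phi(Q)].
\]
This proves the isomorphism. It also proves (1), because a flow and its image under $\Phi$ define the same derivation. In the situation of (2), Theorem \ref{darboux} shows that $\qp_s=K_2^1\qp_x+K_2^2\qp_t$ is the Hamiltonian flow of the conserved functional $K_2^1M+K_2^2H_X$. So (2) follows from (1).
\end{proof}

\begin{Rem}
It is observed in \cite[Sect.\,5]{LWZ} that an arbitrary commuting pair of an even and an odd flow need not be reducible to the form \eqref{DP} by a change of odd variables. This does not conflict with Theorem \ref{A}. The pairs that come from a reciprocal transformation carry in addition the closed pair $(\ql_1,\ql_2)$.
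\end{Rem}

\subsection{Proof for general transformations}
From now on $u_x$ and $u_t$ are linearly independent over $\R$. Let $V_0$ be their span, and put $\cB_0=\cB_{V_0}$, $\zeta_1=r_{u_x}$ and $\zeta_2=r_{u_t}$. By Lemma \ref{rW} we may assume that $\zeta_1,\zeta_2$ are the first generators of $\cB$. We have
\begin{equation}\label{basic}
\qp_i\ql_j=\qp_j\ql_i,\qquad \qp_j\zeta_i=\iota_i\ql_j .
\end{equation}
Put $\kappa_i=\qd\zeta_i-\ql_i$. Then \eqref{basic} implies
\begin{equation}\label{kappa}
\omega_i=\qd\kappa_i,\qquad \iota_j\omega_i=\qp_i\kappa_j,\qquad \iota_j\kappa_i=-\iota_i\kappa_j .
\end{equation}
Indeed, $\iota_j\omega_i=-\qp_j\ql_i+\qd\iota_j\ql_i=-\qp_i\ql_j+\qp_i\qd\zeta_j$ and $\iota_j\kappa_i=\qp_j\zeta_i-\qp_i\zeta_j$. These identities have the form of those for infinitesimally multiplicative $2$-forms on a Lie algebroid \cite{BCWZ}.

For nonconstant $K$ the pair $K_a^i\ql_i$ need not be closed, because of the last term in \eqref{lie}. We correct it by setting
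\begin{equation}\label{tlam}
\tilde\ql_a=K_a^i\ql_i+\qd K_a^i\,\zeta_i,\qquad \tilde\zeta_a=K_a^i\zeta_i .
\end{equation}
The forms $\tilde\kappa_a=\qd\tilde\zeta_a-\tilde\ql_a$ and $\tilde\omega_a=-\qd\tilde\ql_a$ are then
\begin{equation}\label{tom}
\tilde\kappa_a=K_a^i\kappa_i,\qquad \tilde\omega_a=K_a^i\omega_i+\qd K_a^i\,\kappa_i .
\end{equation}
Define $\qs_\qa\in\cB_0$ and $\nu$ by \eqref{sigma}, and put $\hat\ql_a=\tilde\ql_a-\tp_a\nu$ and $\hat\zeta_a=\tilde\zeta_a-\tilde\iota_a\nu$.

\begin{Lem}\label{frame}
The identities \eqref{basic} and \eqref{kappa} hold with tildes. In the coordinates
\[
\qp_y^qu^\qa,\quad\qp_y^q\qs_\qa,\quad\hat\zeta_1,\ \hat\zeta_2,\ r_3,\dots,r_m,
\]
the algebra $\cB$ is an extension for \eqref{newsys}, and $\hat\ql_a$, $\hat\zeta_a$ play the roles of $\ql_i$, $\zeta_i$. The same construction for the inverse transformation returns $\qth$.
\end{Lem}
\begin{proof}
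By \eqref{lie} and \eqref{basic},
\begin{align*}
\tp_a\tilde\ql_b&=(\tp_aK_b^j)\ql_j+\qd(\tp_aK_b^j)\zeta_j+K_a^iK_b^j\qp_i\ql_j+\qd K_a^i\,\tp_b\zeta_i+\qd K_b^j\,\tp_a\zeta_j,\\
\tilde\iota_a\tilde\ql_b&=K_a^i\,\tp_b\zeta_i+(\tp_aK_b^j)\zeta_j .
\end{align*}
Since $\tp_aK_b^j=\tp_bK_a^j$, the first expression is symmetric in $a,b$ and the second equals $\tp_b\tilde\zeta_a$. This proves \eqref{basic} with tildes, and \eqref{kappa} follows as before. We also get $\tp_b\hat\zeta_a=\tilde\iota_a\hat\ql_b$.

Modulo terms of positive degree we have
\[
\qs_\qa\equiv N^\qb_\qa\qth_\qb+\diff{\bar K_1^i}{u^\qa}\zeta_i,\qquad \hat\zeta_a\equiv\bar K_a^i\zeta_i .
\]
The degree one part of $\qp_y\zeta_i$ contains no derivatives of $\qth$. So the triangular argument of Lemma \ref{coord}, with the $\zeta_i$ placed before $\qth$, shows that the listed elements are coordinates and that the filtration is preserved. Identity \eqref{newcot} holds as before. It shows that $\qp_s\qs$ and $\hat\ql_2$ are given by \eqref{cot} and \eqref{lam} for the new system. Thus $\tp_b\hat\zeta_a$ is local in $\qs$, and (E1) holds in the new coordinates.

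If $\qp_yf=0$, then $\qp_sf\in\cB_{\geq1}$ is killed by $\qp_y$, so it vanishes by Lemma \ref{ext}(1). Then $\qp_xf=J_1^a\tp_af=0$ and $f\in\R$. This proves (E2). Finally, \eqref{lie} and \eqref{tlam} give
$J_1^a\hat\ql_a+\qd J_1^a\,\hat\zeta_a=\qd u^\qa\qth_\qa-\qp_x\nu$,
which is the last assertion.
\end{proof}

Condition (E2) shows in particular that $u_y$ and $u_s$ are linearly independent over $\R$.

Let $P$ be an invariant bivector with closed pair $(\rho_1,\rho_2)$, and let $D=D_P$. By Lemma \ref{noether} the pairs $(DJ_1^b,DJ_2^b)$ are closed. After enlarging $\cB$ we have $\phi^1,\phi^2\in\cB^1$ with
\begin{equation}\label{phi}
\qp_i\phi^b=DJ_i^b,\qquad\text{and hence}\qquad DK_a^i=-(\tp_a\phi^b)K_b^i .
\end{equation}

\begin{Th}\label{main}
The class $\tilde P=\int K_1^i\rho_i\,dy$ is an invariant bivector for \eqref{newsys}. Its operator is given by
\begin{equation}\label{law}
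\tP^{\qa\qb}\qs_\qb=\cP^{\qa\qb}\qth_\qb-\phi^1u^\qa_y-\phi^2u^\qa_s .
\end{equation}
Moreover, $[\tilde P,\tilde P]=0$ if and only if $[P,P]=0$.
\end{Th}
\begin{proof}
Let $\chi$ be as in \eqref{noe}. We extend $D$ to a derivation $\cB_0\to\cB$ by choosing $D\zeta_j$ so that
\begin{equation}\label{Dzeta}
\iota_D\kappa_j=\rho_j+\iota_j\chi .
\end{equation}
The contraction $\iota_D$ is even, and it will only be applied to forms that contain no $\qd r_k$ with $k>2$. By \eqref{noe} and \eqref{kappa},
\[
\qp_i\iota_D\kappa_j=\iota_j(\qd\rho_i+\qp_i\chi)=\iota_j\iota_D\omega_i=\iota_D\qp_i\kappa_j .
\]
Since $D$ commutes with $\qp_i$ on $\hA$, this says that $\qp_iD\zeta_j=D\qp_i\zeta_j$. So $D$ commutes with $\qp_i$ on $\cB_0$.

Put $Z=\phi^b\tp_b$ and $\tilde D=D-Z$. By \eqref{phi} we have $[D,\tp_a]=-(\tp_a\phi^b)\tp_b=[Z,\tp_a]$. Hence $\tilde D$ commutes with $\qp_y$ and $\qp_s$. Using \eqref{tom}, \eqref{noe} and \eqref{Dzeta}, and then \eqref{lie} and \eqref{phi}, we find
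\begin{align*}
\iota_D\tilde\omega_1&=K_1^i(\qd\rho_i+\qp_i\chi)+(DK_1^i)\kappa_i+\qd K_1^i\,(\rho_i+\iota_i\chi)\\
&=\qd\tilde\rho_1+\qp_y\chi-(\qp_y\phi^b)\tilde\kappa_b .
\end{align*}
By Lemma \ref{frame} we also have
\begin{equation}\label{Zom}
\iota_Z\tilde\omega_1=\phi^b\,\qp_y\tilde\kappa_b .
\end{equation}
Since $\qd u^\qa\qd\qs_\qa=\tilde\omega_1+\qp_y\qd\nu$, it follows that
\[
\iota_{\tilde D}(\qd u^\qa\qd\qs_\qa)=\qd\tilde\rho_1+\qp_y\big(\chi-\phi^b\tilde\kappa_b+\iota_{\tilde D}\qd\nu\big).
\]
This is \eqref{var} in the new coordinates, with $\qd\tilde P/\qd u^\qa=\tilde D\qs_\qa$ and $\qd\tilde P/\qd\qs_\qa=\tilde Du^\qa\in\cB^1_{\geq1}$. So $\tilde P$ is a bivector and \eqref{law} holds. It is invariant because $(\tilde\rho_1,\tilde\rho_2)$ is closed.

It remains to compare the brackets. The pair $T_i=\iota_D^2\omega_i$ is closed, and
\[
[P,P]=\int T_1\,dx,\qquad[\tilde P,\tilde P]=\int\iota_{\tilde D}^2\tilde\omega_1\,dy .
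\]
Put $S_b=\iota_{\tilde D}\tilde\kappa_b$ and $S_{cb}=\tilde\iota_c\tilde\kappa_b=-S_{bc}$, so that $\iota_D\tilde\kappa_b=S_b+\phi^cS_{cb}$. We compute $\iota_D^2\tilde\omega_1$ in two ways. From \eqref{tom} and \eqref{phi},
\[
\iota_D^2\tilde\omega_1=K_1^iT_i-2(\qp_y\phi^b)(S_b+\phi^cS_{cb}).
\]
From $\iota_D=\iota_{\tilde D}+\iota_Z$ and \eqref{Zom},
\[
\iota_D^2\tilde\omega_1=\iota_{\tilde D}^2\tilde\omega_1+2\phi^b\qp_yS_b+\phi^b\phi^c\qp_yS_{cb}.
\]
The $\phi^b$ are odd and $S_{cb}$ is skew, so $\qp_y(\phi^b\phi^c)S_{cb}=2(\qp_y\phi^b)\phi^cS_{cb}$. Therefore
\[
\iota_{\tilde D}^2\tilde\omega_1=K_1^iT_i-\qp_y\big(2\phi^bS_b+\phi^b\phi^cS_{cb}\big),
\]
and $[\tilde P,\tilde P]=\int\tilde T_1\,dy$. By Lemma \ref{ext}(2), each of the two brackets vanishes exactly when the pair $(T_1,T_2)$ is exact.
\end{proof}

The map $P\mapsto\tilde P$ is linear, so it preserves compatibility. By Lemma \ref{frame} and the identity $J_1^a\tilde\rho_a=\rho_1$, the inverse transformation takes $\tilde P$ back to $P$. This proves the first assertion of Theorem \ref{B} and its part (1).

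\subsection{Central invariants}
For a bivector $P$, let $P^{\qa\qb}_{q}(u)$ be the degree zero part of the coefficient of $\qth_\qb^q$ in $\qd P/\qd\qth_\qa$, so that $P_1=g$. These matrices are symmetric for odd $q$ and skew for even $q$. To see this, subtract local terms from the $r_k$ so that all coefficients of $\qp_xr_k$ lie in $\fm$. Then the substitution $u=\mathrm{const}$, $r_k=0$ commutes with $\qp_x$ and $\qd$. It turns \eqref{var} into the same identity for a local bivector with operator $\sum_qP_q\qp_x^q$, which is therefore skew-adjoint.

In the rest of this subsection there is no summation over Greek indices. A compatible pair $(P,Q)$ is \emph{semisimple} if in some coordinates $P_1=\mathrm{diag}(f^\qa)$ and $Q_1=\mathrm{diag}(u^\qa f^\qa)$, where the $f^\qa$ and the differences $u^\qa-u^\qb$, $\qa\ne\qb$, vanish nowhere. We work in these canonical coordinates. The central invariants are defined as in the local case \cite{DLZ06}:
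\[
c_\qa=\frac1{3(f^\qa)^2}\Big(Q_3^{\qa\qa}-u^\qa P_3^{\qa\qa}+\sum_{\qb\neq\qa}\frac{(Q_2^{\qb\qa}-u^\qa P_2^{\qb\qa})^2}{f^\qb(u^\qb-u^\qa)}\Big).
\]
Taking the Schur complement of the $(\qa,\qa)$ entry shows, as in \cite{DLZ08}, that the roots of the equation $\det\sum_qz^{q-1}(Q_q-\Lambda P_q)=0$ are
\begin{equation}\label{roots}
\Lambda_\qa(z)=u^\qa+3f^\qa c_\qa z^2+O(z^3).
\end{equation}

\begin{proof}[Proof of Theorem \ref{B}(2)]
Let $R=C^\infty(U)$. Let $\mathcal T$ be the module of $1$-forms over $\cA$, and $\mathcal M$ the module $\cB^1_{\geq1}$, each taken modulo the elements all of whose coefficients lie in $\fm$. These quotients are the same in the old and the new coordinates. On them $\qp_x$ and $\qp_t$ act $R$-linearly, and $\qp_y$ acts as $\bar K_1^i\qp_i$. Write $z$ for the action of $\qp_x$. The module $\mathcal T$ is free on the $\qd u^\qa$, both over $R[[z]]$ and over $R[[\qp_y]]$. The module $\mathcal M$ is free on the $\qth^1_\qa$ over $R[[z]]$, and on the $\qp_y\qs_\qa$ over $R[[\qp_y]]$.

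The contraction $\iota_D$ induces a map $\pi_P\colon\mathcal T\to\mathcal M$ that commutes with $\qp_x$ and $\qp_t$. In the old bases its matrix is $\sum_qz^{q-1}P_q$. Since $\tp_b\cA\subset\fm$, the contraction $\iota_{\tilde D}$ induces the same map. So in the new bases the matrix of $\pi_P$ is $\sum_q\qp_y^{q-1}\tilde P_q$.

To lowest order in $z$ we have $\qp_t\qd u=zA\,\qd u$, $\qp_t\qth^1=zA^T\qth^1$ and $\qp_y\qs=(N^T)^2\qth^1$. Hence $Ag=gA^T$ and $g=\tilde g(N^T)^2$, which gives $\tilde g=N^{-1}gN^{-T}$.

For a semisimple pair, consider the endomorphism $\mathcal R=\pi_P^{-1}\pi_Q$ of $\mathcal T$. Modulo $z$ it is $\mathrm{diag}(u^\qa)$. By Hensel's lemma it has an eigenbasis $e_\qa=\qd u^\qa+O(z)$, with the eigenvalues \eqref{roots}. The operator $\qp_y$ commutes with $z$ and $\mathcal R$, and the differences of the eigenvalues are invertible. Hence
\[
\qp_ye_\qa=w_\qa(z)e_\qa,\qquad w_\qa(z)=N_\qa z+O(z^2),\qquad N=\mathrm{diag}(N_\qa).
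\]
So the new pair is semisimple with the same canonical coordinates, and $\tilde f^\qa=f^\qa/N_\qa^2$. The series $w_\qa$ can be inverted under composition, so the $e_\qa$ are also an eigenbasis of $\mathcal R$ over $R[[\qp_y]]$. Therefore
\[
\tilde\Lambda_\qa(w_\qa(z))=\Lambda_\qa(z).
\]
The coefficient of $z^2$ gives $\tilde f^\qa\tilde c_\qa N_\qa^2=f^\qa c_\qa$, that is, $\tilde c_\qa=c_\qa$.
\end{proof}

\subsection{Weak nonlocality and locality}
Let $W$ be a symmetry that conserves $I^1$ and $I^2$, say $WJ_1^b=\qp_x\psi^b$ with $\psi^b\in\cA$. Then $WJ_2^b-\qp_t\psi^b$ is a constant in $\fm$, so it is zero. As in the proof of Theorem \ref{main},
\[
\tilde W=W-\psi^b\tp_b
\]
commutes with $\qp_y$ and $\qp_s$. This is the transformed symmetry. It is defined up to $\R u_y+\R u_s$.

\begin{proof}[Proof of Theorem \ref{B}(3)]
Let $V'$ be the span of the tails. They conserve $I^a$, so $W^a\in\fm^n$. Integration by parts gives
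\[
DJ_1^a\equiv\vard{I^a}{u^\qa}\,\cP^{\qa\qb}\qth_\qb\equiv-W^{a,\qa}\qth_\qa \pmod{\qp_x\cB_{V'}}.
\]
By \eqref{phi} and Lemma \ref{rW}, $W^a$ is a symmetry and
\begin{equation}\label{ell}
\phi^a=\ell^a-r_{W^a},\qquad\ell^a\in\cB_{V'} .
\end{equation}
Let $V=V_0+V'+\R W^1+\R W^2$. Then Theorem \ref{main} applies with $\cB=\cB_V$. Every $W\in V$ conserves $I^1$ and $I^2$, and $WK_1^i=-(\qp_y\psi^b)K_b^i$. So \eqref{tlam} and Lemma \ref{frame} give
\[
\iota_{\tilde W}\tilde\ql_1=\qp_yr_W-(\qp_y\psi^b)\tilde\zeta_b-\psi^b\qp_y\tilde\zeta_b .
\]
Hence $\hat r_{\tilde W}=r_W-\psi^b\tilde\zeta_b-\iota_{\tilde W}\nu$ satisfies $\qp_y\hat r_{\tilde W}=\tilde W^\qa\qs_\qa$. It differs from $r_W$ by an element of $\cB_0$. So in the new coordinates $\cB_V$ is the extension attached to the span $\tilde V$ of $u_y$, $u_s$ and the $\tilde W$. By Lemma \ref{weak}, $\tilde P$ is weakly nonlocal with tails in $\tilde V$.
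\end{proof}

The next lemma lets us substitute gradients of conserved functionals for the odd variables.

\begin{Lem}\label{eval}
Let $V\supset V_0$ be a finite-dimensional space of symmetries. Let $h$ be a conservation law such that every $W\in V$ conserves $H=\int h_1dx$, and put $\tilde H=\int K_1^ih_i\,dy$. There is a continuous $\cA$-linear map $e\colon\cB_V^1\to\cA$ that commutes with $\qp_x,\qp_t$ and satisfies
\[
e(\qth_\qa)=\vard{H}{u^\qa},\qquad e(\qs_\qa)=\vard{\tilde H}{u^\qa},\qquad e(\zeta_i)\equiv h_i\pmod{\fm}.
\]
Its values on the remaining generators may be shifted by arbitrary constants.
\end{Lem}
\begin{proof}
Put $e(\qth^q_\qa)=\qp_x^q(\qd H/\qd u^\qa)$. For $W$ in a basis of $V$ that begins with $u_x,u_t$, let $e(r_W)$ be a primitive of $W^\qa\,\qd H/\qd u^\qa$. Then $e$ commutes with $\qp_x$. We apply $e$ to forms $\sum\qd u^{\qa,q}f_{\qa,q}$ coefficientwise.

We have $e\ql_1=\qd h_1-\qp_x\gamma$ for a $1$-form $\gamma$ over $\cA$. Applying $\qp_t$ gives
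\[
\qd u^\qa\,[\qp_t,e]\qth_\qa=\qp_x(\qd h_2-\qp_t\gamma-e\ql_2).
\]
By Lemma \ref{uniq}, $e\ql_i=\qd h_i-\qp_i\gamma$ and $e$ commutes with $\qp_t$ on $\hA^1$. Then $[\qp_t,e]r_W$ lies in $\fm\cap\ker\qp_x=0$.

Since $\qp_x(h_i-\iota_i\gamma)=\iota_ie\ql_1=e(\qp_x\zeta_i)$, we may choose $e(\zeta_i)=h_i-\iota_i\gamma$. Now \eqref{tlam} and \eqref{lie} give $e\tilde\ql_1=\qd(K_1^ih_i)-\qp_y\gamma$. Comparison with \eqref{sigma} yields the value of $e(\qs_\qa)$.
\end{proof}

Take $V$ as in the proof of Theorem \ref{B}(3), and apply $e$ to \eqref{law} and \eqref{phi}. With $Y=\cP\,\qd H/\qd u$, and with the constants of integration fixed by $e$, we get
\begin{equation}\label{flows}
\tP\,\vard{\tilde H}{u}=e(\tilde Du)=Y-e(\phi^b)\,\tp_bu,\qquad \qp_ie(\phi^b)=YJ_i^b .
\end{equation}
Thus the Hamiltonian flow of $H$ is transformed into the Hamiltonian flow of $\tilde H$.

Now let $P$ be local. For any conservation law $h'$ with Hamiltonian flow $W'$, the pair $Dh'_i$ has a potential $\phi'=\ell'-r_{W'}$ with local $\ell'$, as in \eqref{ell}. Comparing the coefficients of $\qth^1_\qb$ in $\qp_x\phi'=Dh_1'$ shows that the degree zero part of $\ell'$ is $(\qp\bar h_1'/\qp u^\qa)g^{\qa\qb}\qth_\qb$. Let $h,h'$ be canonical, and let $e$ be attached to $h$. Then $e(\phi')-\mu^ih_i'$ is killed by $\qp_x$, so it is a constant and equals its degree zero part. Since $r_{W'}=\mu'^{\,i}\zeta_i$, this means
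\begin{equation}\label{pair}
e(\phi')-\mu^ih_i'=\langle h,h'\rangle .
\end{equation}
In particular \eqref{form} is constant.

\begin{proof}[Proof of Theorem \ref{C}]
(1) Suppose that $\{I^1,I^2\}_P=0$. By Theorem \ref{B}(3), $\tilde P$ is weakly nonlocal. Regard its nonlocal part as a symmetric tensor $C\in\tilde V\otimes\tilde V$. Take $h=\xi_ady^a$ with constant $\xi_a$ in Lemma \ref{eval}. Then $e(\qs)=0$, so the values $e(\hat r_{\tilde W})$ are constants. They define a linear function $\xi$ on $\tilde V$ with $\xi(\tp_au)=\xi_a$, and every linear function on $\tilde V$ arises in this way. By \eqref{flows},
\begin{equation}\label{Cxi}
C(\xi)=\xi_aW^a-e(\phi^b)\,\tp_bu\equiv\xi_a\tilde W^a \pmod{\R u_y+\R u_s}.
\end{equation}
So the symmetric tensor $C-\tilde W^a\otimes\tp_au-\tp_au\otimes\tilde W^a$ lies in the symmetric square of $\R u_y+\R u_s$. It can be absorbed in the choice of the $\tilde W^a$, which gives \eqref{shape}.

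To see that the $\tilde W^a$ commute, adjoin $y^b$ to $\cA$ with $\qp_iy^b=J_i^b$ and $Wy^b=\psi^b$. Then $\tilde Wy^b=0$. The commutator $[W^1,W^2]$ vanishes on $\cA$, and it sends $y^b$ into $\fm\cap\ker\qp_x=0$. Hence $[\tilde W^1,\tilde W^2]$ is an $\cA$-linear combination of the $\tp_b$ that kills $y^1$ and $y^2$, so it is zero.

Conversely, suppose that $\{I^1,I^2\}_P\neq0$. Then no combination $\xi_aW^a$ with $\xi\neq0$ conserves both $I^1$ and $I^2$. In particular $u_x,u_t,W^1,W^2$ are linearly independent, and we may take $r_3=r_{W^1}$ and $r_4=r_{W^2}$. By \eqref{law} and \eqref{ell},
\begin{equation}\label{top}
\tilde Du\equiv(\tp_bu)\,r_{W^b}\pmod{\cB_0}.
\end{equation}
Assume that in some extension $\tilde Du=\tilde{\mathcal L}\qs+C^{kl}Y_k\hat r_l$ with $\qp_y\hat r_l=Y_l^\qa\qs_\qa$. We may take the $Y_k$ linearly independent and $C$ invertible. Consider the last generator that occurs in any of the $\hat r_l$. By ($*$) its coefficients are constants, so it does not cancel in $C^{kl}Y_k\hat r_l$. By \eqref{top}, no generator beyond $r_4$ occurs, and at least one of $r_3,r_4$ does. Their coefficients are constant, because $\qp_yr_3,\qp_yr_4\in\cB_0$. Hence for some $l$
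\[
\hat r_l=r_W+f,\qquad W=\xi_aW^a,\quad\xi\neq0,\quad f\in\cB_0^1 .
\]
By Lemma \ref{rW}(1) both $\qp_y\hat r_l$ and $\qp_s\hat r_l$ are local in $\qs$. So is $\qp_x\hat r_l=W^\qa\qth_\qa+\qp_xf$. Apply the map $e$ of Lemma \ref{eval} for $V_0$ and $h=dy^b$. It kills $\qs$, so $W^\qa\,\qd I^b/\qd u^\qa=-\qp_xe(f)$. Thus $W$ conserves $I^b$ for $b=1,2$, a contradiction.

(2) Each of the two conditions implies $\{I^1,I^2\}_P=0$, and $\tilde P$ is local exactly when $C=0$. Suppose that $V\neq V_0$. Take $h=0$ and $e(r_W)=\xi'(W)$, where $\xi'$ is a nonzero linear function on $V$ that vanishes on $V_0$. Then $e(\qs)=0$ and $e(\tilde Du)=\xi'(W^b)\tp_bu\neq0$, so $C\neq0$. The remaining case $V=V_0$ means that $dy$ and $ds$ are canonical. In this case \eqref{Cxi} and \eqref{pair} give
\begin{equation}\label{cantail}
C=-\langle dy^a,dy^b\rangle\,\tp_au\otimes\tp_bu .
\end{equation}
This vanishes exactly when all $\langle dy^a,dy^b\rangle$ do.

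(3) The functional of a canonical law $h$ is in involution with $I^1$ and $I^2$, so Lemma \ref{eval} applies to it. By \eqref{flows},
\[
\tP\,\vard{\tilde H}{u}=k^b\,\tp_bu,\qquad k^b=\mu^iJ_i^b-e(\phi^b)\in\R .
\]
The map $(h,e)\mapsto(k^1,k^2)$ is linear, and it suffices to show that it is onto. Suppose that $\xi_bk^b=0$ identically, and put $h'=\xi_bdy^b$ and $W'=\xi_bW^b$.

First let $h$ be a constant combination of $dx$ and $dt$. Then $e(\qth)=0$, and $W\mapsto e(r_W)$ is an arbitrary linear function on $V$. Here $\xi_bk^b=e(r_{W'})$, so $W'=0$. Thus $h'$ is canonical with $\mu'=0$, and \eqref{pair} gives $\langle h,h'\rangle=0$ for all canonical $h$. Taking for $h$ the laws of the $n$ Casimirs, we see that $\bar h_1'$ is constant. Taking those of $M$ and $H_X$, we get $\bar h_1'=\bar h_2'=0$. Since $\bar J$ is invertible, $\xi=0$.
\end{proof}

\section{Applications and examples}\label{ex}

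\subsection{Lie sphere transformations of dispersive systems}
Let $P$ be local with $g$ nondegenerate of signature $(n_+,n_-)$, and shrink $U$ so that Theorem \ref{darboux} applies. Modulo exact laws, the canonical conservation laws form a space $E$ of dimension $n+4$. A basis consists of $dx$, $dt$ and the laws of the Casimirs, $M$ and $H_X$. By \eqref{form} we have $\langle dx^i,h\rangle=-\mu^i$, and the Gram matrix of the Casimirs is $\eta$. So the form on $E$ has signature $(n_++2,n_-+2)$.

For systems of hydrodynamic type these $n+4$ laws underlie Ferapontov's correspondence between reciprocal and Lie sphere transformations \cite{Fer}. We now show that dispersion does not obstruct these transformations.

\begin{Th}
Let $P$ be as above. A reciprocal transformation keeps $P$ local if and only if $dy$ and $ds$ span an isotropic plane in $E$. Every reciprocal transformation of the hydrodynamic limit, with coefficients depending only on $u$, that keeps the limit of $P$ local extends to one of \eqref{sys} that keeps $P$ local. The extended $dy$ and $ds$ are unique up to exact laws.
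\end{Th}
\begin{proof}
The first assertion is Theorem \ref{C}(2). It applies also to the hydrodynamic limit, with its own space $\bar E$. The map $h\mapsto\bar h$ takes the above basis of $E$ to the corresponding basis of $\bar E$, and it is an isometry by \eqref{form}. The invertibility conditions on \eqref{rec} involve only $\bar J$ and $A$. The remaining assertions follow.
\end{proof}

\subsection{Examples}

\begin{Ex}
Write \eqref{gkdv} as $u_t=w_x$, where $w=G'(u)+\qe^2u_{xx}$ and $G''=f$. The laws of momentum and energy are
\begin{align*}
dy&=\tfrac12u^2\,dx+\big(uw-G-\tfrac{\qe^2}2u_x^2\big)dt,\\
ds&=\big(G-\tfrac{\qe^2}2u_x^2\big)dx+\big(\tfrac12w^2-\qe^2u_xw_x\big)dt .
\end{align*}
They are canonical, with $\mu=(1,0)$ and $\mu=(0,1)$. We find
\[
\langle dy,dy\rangle=u^2-u^2,\quad\langle dy,ds\rangle=uG'-G-(uG'-G),\quad\langle ds,ds\rangle=G'^2-G'^2,
\]
so all three vanish. Moreover
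\[
\det\bar J=\big(\tfrac12uG'-G\big)^2,\qquad N=\big(\tfrac12G'^2-GG''\big)/\det\bar J .
\]
These are nonzero, for example, for $G=u^k$ with $k\geq3$ and $u>0$. Wherever they are nonzero, this nonlinear change of both variables takes \eqref{gkdv} to a Hamiltonian equation with a local operator.
\end{Ex}

\begin{Ex}
For the same equation take $dy=u\,dx+w\,dt$ and $s=t$. This case belongs to the class treated in \cite{LZ}, and it gives a check on \eqref{cantail}. Formulae \eqref{tlam} and \eqref{phi} give $\qs=\qth/u-\zeta_1/u^2$, $\hat\zeta_1=\zeta_1/u$, $\phi^1=\qth$ and $\phi^2=0$. So $\qth=u\qs+\hat\zeta_1$, and \eqref{law} reads $\tP\qs=u\qth_y-u_y\qth$. Therefore
\[
\tP=u^2\qp_y+uu_y-u_y\qp_y^{-1}u_y,
\]
in agreement with $\langle dy,dy\rangle=1$.
\end{Ex}

\begin{Ex}
The involution condition in Theorem \ref{C}(1) can fail. Take $n=3$, $\cP=\mathrm{Id}\cdot\qp_x$ and the system $u^1_t=u^2_t=0$, $u^3_t=u^3u^3_x$. Near $u=0$ the laws
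\[
dy=\big(1+\tfrac12(u^1)^2\big)dx,\qquad ds=u^1u^2\,dx+dt
\]
define a reciprocal transformation, and $\{I^1,I^2\}_P=\int u^1u^2_x\,dx\neq0$. So $\tilde P$ is a Hamiltonian structure that is not weakly nonlocal. This is why iterated integrals are allowed in Theorem \ref{B}.
\end{Ex}

\section{Conclusion}\label{conc}

We have shown that reciprocal transformations act on the Hamiltonian structures of dispersive systems through the formula \eqref{law}. The action preserves compatibility and central invariants. Linear transformations always preserve locality, and for the others Theorem \ref{C} decides when locality or weak nonlocality survives.

The results are formal in two senses. As in \cite{LWZ}, we work with series in $\qe$ and do not discuss convergence. For nonlocal operators, the Jacobi identity means that the density of $[P,P]$ is a total derivative, and we have not fixed boundary conditions for $\qp_x^{-1}$. Also, Theorems \ref{B} and \ref{C}, unlike Theorem \ref{A}, assume that the operator has no term of degree zero.

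Two questions remain open. The first is whether the central invariants, together with the hydrodynamic limit, classify semisimple pairs of the form \eqref{shape} under Miura-type and general reciprocal transformations; for $s=t$ compare \cite{LSV}. The second is how tau-functions behave under the transformations of Sect.\,\ref{ex}, given what is known in the linear case \cite{LQZ,Yang}.

\end{document}
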